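\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complex flag manifolds, the King--Matysiak conjecture and zero-error correction of quantum channels}
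\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King and Matysiak conjectured that every three-dimensional subspace of $\C^3\otimes\C^n$ has an orthonormal basis which can be identified with certainty by measuring the first factor and then the second. We prove their conjecture, as well as the same statement for $\C^4\otimes\C^n$. We also show that every quantum channel on a $d$-dimensional system transmits $\lfloor (d/8)^{1/4}\rfloor$ messages in one use and without error, provided that its environment is measured, and that some channels transmit at most $\lceil(16d)^{1/3}\rceil$. The existence results follow from new Borsuk--Ulam-type theorems on complex flag manifolds. These are proved by showing that certain equivariant Euler classes do not vanish.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of quantum information theory is which states of a composite system can be told apart by two parties who each hold one piece of it. In the simplest protocol, the first party measures her system $A$ and announces the outcome, and the second party uses this information to choose a measurement of his system $B$. States which can be identified with certainty in this way are called \emph{one-way distinguishable}. The subject starts with the following result \cite{WSHV}.

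\begin{theorem}[Walgate, Short, Hardy, Vedral 2000]\label{thm:walgate}
Any two orthogonal states in $A\otimes B$ are one-way distinguishable.
\end{theorem}

The analogous claim for three orthogonal states is false. However, in applications one is usually given a subspace of $A\otimes B$ and is free to choose the states inside it. For instance, a quantum channel with $d$-dimensional input is described by a $d$-dimensional subspace of $A\otimes B$, where $A$ is the environment and $B$ is the output. Gregoratti and Werner \cite{GW} proposed to correct a channel by measuring its environment. In this setting, $k$ one-way distinguishable states in the subspace are the same as a code which sends one of $k$ messages in a single use of the channel, with no error.

By Theorem \ref{thm:walgate}, every two-dimensional subspace has a distinguishable basis. Watrous \cite{Watrous} found an eight-dimensional subspace of $\C^3\otimes\C^3$ which has none. For dimension three, numerical experiments led King and Matysiak \cite{KM} to the following statement.

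\begin{conjecture}[King, Matysiak 2007]\label{conj:KM}
Every three-dimensional subspace of $\C^3\otimes\C^n$ has an orthonormal basis which is one-way distinguishable, with the factor $\C^3$ measured first.
\end{conjecture}

Our first result confirms this conjecture, and allows one more dimension in the first factor.

\begin{restatable}[Three-dimensional subspaces]{theorem}{thmThree}\label{thm:three}
Let $\dim A\le 4$ and let $S\subseteq A\otimes B$ be a three-dimensional subspace. Then $S$ has an orthonormal basis which is one-way distinguishable. Moreover, the measurement of $A$ can be taken in an orthonormal basis.
\end{restatable}

The smallest possible dimension of the environment of a channel is its Kraus rank, so we obtain the following.

\begin{corollary}
Every channel of Kraus rank at most four, with input of dimension at least three, sends three messages without error when its environment is measured.
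\end{corollary}

Some restriction on $\dim A$ is needed, as King and Matysiak also exhibit a channel with three-dimensional input for which the conclusion fails. In Remark \ref{rem:four} we show that three-dimensional subspaces cannot be replaced by four-dimensional ones.

For larger subspaces, the natural problem is to find as many distinguishable states as possible. Hayden and King \cite{HK} deduced from Theorem \ref{thm:walgate} that every corrected channel carries at least one bit per use, and asked which channel in dimension $d$ has the smallest corrected capacity. Winter \cite{Winter} proved that the rate $\frac12\log d$ is always achievable if the channel is used many times and a small error is tolerated. We consider a single use and no error. Here, fixing a basis of $A$ and choosing the states one at a time gives $k$ states whenever $d>(k-1)\dim A$. This says nothing once $\dim A\ge d$, whereas a channel on a $d$-dimensional system can have Kraus rank $d^2$. For such channels we know of no earlier guarantee beyond $k=2$. Our second result places no condition on $A$.

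\begin{restatable}[Many distinguishable states]{theorem}{thmMany}\label{thm:many}
Let $k\ge 2$ and let $S\subseteq A\otimes B$ be a subspace of dimension $d$. If
\[
d^3\ge 64\,k^8\max\{d,\dim B\},
\]
then $S$ contains $k$ one-way distinguishable states.
\end{restatable}

Let $\kappa(d)$ be the largest integer $k$ such that every channel with $d$-dimensional input and output sends $k$ messages without error when its environment is measured.

\begin{restatable}[Zero-error corrected capacity]{corollary}{corKappa}\label{cor:kappa}
For every $d\ge 1$ we have
\[
\big\lfloor (d/8)^{1/4}\big\rfloor\le\kappa(d)\le\big\lceil(16d)^{1/3}\big\rceil .
\]
\end{restatable}

Thus, up to additive constants, the smallest zero-error capacity in dimension $d$ lies between $\frac14\log d$ and $\frac13\log d$. In particular, it is unbounded, and it stays below Winter's rate. We do not determine the exact exponent. Our lower bound also applies to the capacity of Hayden and King, which permits errors, but our upper bound does not.

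The method comes from the work of Sadovek and Sober\'on \cite{SS} on complex analogues of the Tverberg--Vre\'cica conjecture, which builds on that of Karasev \cite{Karasev} and of Blagojevi\'c, Matschke and Ziegler \cite{BMZ}. They parametrize a Tverberg-type test map by a complex Grassmannian. The resulting Euler class has two factors: one comes from a finite group which permutes the pieces, and the other is a power of a Chern class, which survives modulo every prime because the parameter space is complex. In our problem the states are the parameters and the finite group permutes the outcomes of the measurement. The group forces the outcomes in each of its orbits to behave alike, so the states need to satisfy only one set of equations per orbit. This leads to two Borsuk--Ulam-type theorems.

\begin{restatable}{theorem}{thmSmall}\label{thm:equiv-small}
Let $p\in\{3,4\}$ and let $F$ be a continuous map from $\CP^{p-1}$ to the space of Hermitian operators on $\C^3$. Then there are pairwise orthogonal lines $\lambda_1,\dots,\lambda_p\in\CP^{p-1}$ and an orthonormal basis of $\C^3$ in which all the differences $F(\lambda_s)-F(\lambda_{s'})$ are diagonal.
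\end{restatable}

\begin{restatable}{theorem}{thmLarge}\label{thm:equiv-large}
Let $k\ge2$ and $b\ge 0$ be integers and let $\ell$ be a prime. Put
\[
m=\binom k2,\qquad P=(b+m)\ell^2+m(\ell-1),\qquad r=b+m(2\ell-1),
\]
and assume that $d>r(k-1)$. For $1\le i<j\le k$, let $f_{ij}\colon S(\C^d)^k\times\CP^{P-1}\to\C$ be continuous maps such that
\[
f_{ij}(t_1u_1,\dots,t_ku_k,\lambda)=t_i\overline{t_j}\,f_{ij}(u_1,\dots,u_k,\lambda)
\]
for all $t_1,\dots,t_k\in S^1$. Then there are $u\in S(\C^d)^k$ and pairwise orthogonal lines $\lambda_1,\dots,\lambda_P$ such that $f_{ij}(u,\lambda_s)=0$ for all $i<j$ and all $s$.
\end{restatable}

The point of Theorem \ref{thm:equiv-large} is that, for fixed $k$, the number $r$ can be as small as a constant multiple of $P^{1/3}$. As in \cite{CCFH} and \cite[Section 5]{SS}, we let the states range over a product of spheres, and their orthogonality follows from the equations. Using elementary abelian groups to equalize a function on an orthonormal frame is a classical approach to Knaster's problem; see for example \cite{Volovikov}.

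Section \ref{sec:notation} collects our conventions and the known results that we need. In Sections \ref{sec:three} and \ref{sec:many} we derive the statements on distinguishability from Theorems \ref{thm:equiv-small} and \ref{thm:equiv-large}, and we prove the upper bounds. In Section \ref{sec:equivariant} we reduce those two theorems to the non-vanishing of Euler classes, which is verified in Section \ref{sec:euler}.

\section{Notation and conventions}\label{sec:notation}

All Hilbert spaces are complex and finite-dimensional, and inner products are linear in the first argument. We write $S(V)$ for the unit sphere of $V$. Standard facts on characteristic classes can be found in \cite{MS}.

\subsection*{States and measurements}
After fixing an orthonormal basis of $A$, we identify $A\otimes B$ with $\Hom(A,B)$, equipped with the inner product $\langle\psi,\varphi\rangle=\tr(\varphi^*\psi)$. A \emph{measurement} of $A$ is a finite family of vectors $a_s\in A$ with $\sum_s a_sa_s^*=I$. If the state is $\psi$ and the outcome is $s$, then the second party holds the unnormalized vector $\psi a_s\in B$. Hence, non-zero states $\psi_1,\dots,\psi_k$ are one-way distinguishable exactly when there is a measurement with
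\begin{equation}\label{eq:distinguish}
\langle\psi_ia_s,\psi_ja_s\rangle=0\qquad\text{for all } s \text{ and all } i\ne j.
\end{equation}
Measurements with operators of higher rank give nothing more, since they can be refined. Summing \eqref{eq:distinguish} over $s$ shows that distinguishable states are orthogonal.

A channel with input $\C^d$ and output $B$ is given by an isometry $\C^d\to A\otimes B$. Therefore, $\kappa(d)$ is the largest $k$ such that, for every $A$, every $d$-dimensional subspace of $\Hom(A,\C^d)$ contains $k$ one-way distinguishable states.

\subsection*{Flag manifolds}
Let $\Fl_p$ be the manifold of ordered $p$-tuples of pairwise orthogonal lines in $\C^p$. The symmetric group $\Sym_p$ acts freely on it. We write $W_p=\{x\in\R^p:\sum x_s=0\}$ for the standard representation of $\Sym_p$, and also for the associated bundle over a quotient of $\Fl_p$ by a subgroup. Let $\tau$ be the real bundle of rank $6$ over $\Fl_3$ whose fiber at a flag consists of the Hermitian operators on $\C^3$ with zero diagonal with respect to that flag. The fiber does not depend on the order of the lines, so $\tau$ descends to every such quotient of $\Fl_3$. Multiplication by $i$ identifies it with the tangent bundle.

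Let $Q$ be a Hermitian bundle of rank two over a space $M$, and let $c$ be its first Chern class modulo $2$. The traceless Hermitian operators on $Q$ form a real bundle $E(Q)$ of rank three. If $Q=\lambda\oplus\lambda'$, then $E(Q)\cong\R\oplus\Hom(\lambda,\lambda')$, so the splitting principle gives $w(E(Q))=1+c$. The projectivization $\PP(E(Q))$ parametrizes unordered splittings of a fiber of $Q$ into two orthogonal lines. Let $t$ be the class of the double cover which orders the lines. By the projective bundle theorem, $H^*(\PP(E(Q));\F_2)$ is free over $H^*(M;\F_2)$ with basis $1,t,t^2$, and
\begin{equation}\label{eq:cubic}
t^3=ct,\qquad\text{hence}\qquad t^6=c^2t^2.
\end{equation}

\subsection*{Double covers}
Let $\pi\colon\widetilde X\to X$ be a double cover with class $s\in H^1(X;\F_2)$, line bundle $L_s$ and deck transformation $\sigma$. The transfer $\pi_!$ satisfies $s\cdot\pi_!(\alpha)=0$. The Evens norm $\mathcal N\colon H^j(\widetilde X;\F_2)\to H^{2j}(X;\F_2)$ is natural and multiplicative, and $\pi^*\mathcal N(\alpha)=\alpha\cdot\sigma^*\alpha$. For a real bundle $\eta$ of rank $j$ and a real line bundle $L$ over $\widetilde X$, the direct images satisfy
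\begin{equation}\label{eq:norm}
w_{2j}(\pi_*\eta)=\mathcal N(w_j(\eta)),\qquad w(\pi_*L)=1+\big(s+\pi_!w_1(L)\big)+\mathcal N(w_1(L)).
\end{equation}
See \cite{Evens,Kozlowski}.

\subsection*{Quotients of the unitary group}
Let $H$ be a subtorus of $U(P)$ and $\F$ a field. Gugenheim and May \cite{GM} proved that the Eilenberg--Moore spectral sequence of $U(P)/H\to BH\to BU(P)$ with coefficients in $\F$ collapses at the second page; see also \cite{Munkholm,Wolf}. We use only the following consequence, which concerns its edge homomorphism.

\begin{theorem}[Gugenheim, May 1974]\label{thm:GM}
The kernel of $H^*(BH;\F)\to H^*(U(P)/H;\F)$ is the ideal generated by the Chern classes $c_1,\dots,c_P$ of the representation $H\subseteq U(P)$.
\end{theorem}

\subsection*{Splitting algebras}
Let $R$ be a commutative ring and let $g(z)\in R[z]$ have constant term $1$ and degree at most $N$. The \emph{splitting algebra} of $g$ with $N$ roots is the quotient of $R[v_1,\dots,v_N]$ by the relations obtained by comparing coefficients in $\prod_i(1-v_iz)=g(z)$. It is a free $R$-module with basis
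\begin{equation}\label{eq:basis}
v_1^{a_1}\cdots v_N^{a_N},\qquad 0\le a_i\le N-i,
\end{equation}
because it is obtained by successively adjoining a root of a monic polynomial of degree $N,N-1,\dots,1$.

\section{Three-dimensional subspaces}\label{sec:three}

We begin with Conjecture \ref{conj:KM}, assuming Theorem \ref{thm:equiv-small} for now. We restate the result for convenience.

\thmThree*

\begin{proof}
Let $p=\dim A$. For a unit vector $a\in A$, define a Hermitian operator $F(a)$ on $S$ by
\[
\langle F(a)\psi,\varphi\rangle=\langle\psi a,\varphi a\rangle .
\]
It depends continuously on $a$, and only through the line that $a$ spans. For each orthonormal basis $a_1,\dots,a_p$ of $A$ we have $\sum_sF(a_s)=I$. By \eqref{eq:distinguish}, we need such a basis for which all the operators $F(a_s)$ are diagonal in one orthonormal basis of $S$.

If $p\le2$, these operators commute for every choice of basis. If $p\in\{3,4\}$, Theorem \ref{thm:equiv-small} provides bases of $A$ and $S$ for which all the differences $F(a_s)-F(a_{s'})$ are diagonal. Then
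\[
F(a_s)=\frac1p\Big(I+\sum_{s'}\big(F(a_s)-F(a_{s'})\big)\Big)
\]
is diagonal as well.
\end{proof}

\section{Zero-error capacity of corrected channels}\label{sec:many}

In this section we prove Theorem \ref{thm:many}, assuming Theorem \ref{thm:equiv-large}, and then give the upper bounds. The dimension of $A$ disappears from the estimate because $k$ fixed states involve a subspace of $A$ of dimension at most $k\dim B$. That subspace moves with the states, so the first task is to parametrize its measurements continuously.

\thmMany*

\begin{proof}
Write $n=\dim B$, $N=\max\{d,n\}$, $m=\binom k2$ and $P_0=2kN$. The hypothesis implies $d\ge 8k^4$, so $\theta=(P_0/m)^{1/3}\ge1$. By Bertrand's postulate there is a prime $\ell$ with $\theta\le\ell\le2\theta$. Let $b=\lceil P_0/\ell^2\rceil\le m\theta+1$, and let $P$ and $r$ be as in Theorem \ref{thm:equiv-large}. Then $P\ge P_0\ge k(n+d-1)$ and
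\[
r\le m\theta+1+m(4\theta-1)\le5m\theta=5(m^2P_0)^{1/3}\le5(k^5N/2)^{1/3}<4(k^5N)^{1/3}.
\]
Thus $r(k-1)<4(k^8N)^{1/3}\le d$, as that theorem requires.

Choose orthonormal bases to identify $S$ with $\C^d$, and $B$ with the polynomials of degree less than $n$ in one variable. For a unit vector $v\in S$, let $\mu_v\colon B\to\C^{n+d-1}$ be multiplication by the polynomial whose coefficients are the complex conjugates of the coordinates of $v$. This map is injective. Hence $j_v=\mu_v(\mu_v^*\mu_v)^{-1/2}$ is an isometry which depends continuously on $v$, and $j_{tv}=\overline t\,j_v$ for $t\in S^1$.

For a tuple $u=(u_1,\dots,u_k)$ of unit vectors in $S$, define
\begin{align*}
J_u&=j_{u_1}\oplus\dots\oplus j_{u_k}\colon B^k\longrightarrow\C^{k(n+d-1)}\subseteq\C^P,\\
\Psi_u&\colon A\longrightarrow B^k,\quad a\longmapsto(u_1a,\dots,u_ka),\\
R_u&=(\Psi_u\Psi_u^*)^{1/2}J_u^*\colon\C^P\longrightarrow B^k .
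\end{align*}
The operator $R_u$ is continuous in $u$. Since $J_u$ is an isometry, $R_uR_u^*=\Psi_u\Psi_u^*$. For $t\in(S^1)^k$, let $D_t$ multiply the $i$-th summand of $B^k$ by $t_i$. Then $\Psi_{tu}=D_t\Psi_u$ and $J_{tu}^*=D_tJ_u^*$, which gives $R_{tu}=D_tR_u$.

For a line $\lambda\subseteq\C^P$ spanned by a unit vector $e$, we define the test map
\[
f_{ij}(u,\lambda)=\big\langle(R_ue)_i,(R_ue)_j\big\rangle .
\]
It has the equivariance required in Theorem \ref{thm:equiv-large}. We obtain a tuple $u$ and an orthonormal basis $e_1,\dots,e_P$ such that each vector $\gamma_s=R_ue_s\in B^k$ has pairwise orthogonal components.

It remains to realize the vectors $\gamma_s$ by a measurement, which we do as in \cite{HJW}. They satisfy $\sum_s\gamma_s\gamma_s^*=\Psi_u\Psi_u^*$ and lie in the image of $\Psi_u$. Let $\Psi_u^+$ be the Moore--Penrose inverse and put $a_s=\Psi_u^+\gamma_s$. Then $\Psi_ua_s=\gamma_s$, and
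\[
\sum_sa_sa_s^*=(\Psi_u^+\Psi_u)(\Psi_u^+\Psi_u)^*
\]
is the orthogonal projection onto $(\ker\Psi_u)^\perp$. Together with an orthonormal basis of $\ker\Psi_u$, the vectors $a_s$ form a measurement for which $u_1,\dots,u_k$ satisfy \eqref{eq:distinguish}.
\end{proof}

The upper bounds come from counting dimensions. All sets in the next two proofs are semialgebraic.

\begin{lemma}\label{lem:gram}
Let $n\ge k$ and let $g_{ij}\in\C$ be given for $1\le i<j\le k$. The tuples $(b_1,\dots,b_k)\in(\C^n)^k$ with $\langle b_i,b_j\rangle=g_{ij}$ for all $i<j$ form a set of real codimension at least $k(k-1)$.
\end{lemma}

\begin{proof}
Split the tuples according to the set $D$ of indices $i$ for which $b_i$ lies in the span of $b_1,\dots,b_{i-1}$. Once these earlier vectors are chosen, the equations determine the projection of $b_i$ to their span. For $i\in D$ this determines $b_i$. For $i\notin D$ it confines $b_i$ to an affine subspace of complex codimension $i-1-|\{j\in D:j<i\}|$. Therefore, half of the real codimension is at least
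\[
\sum_{i\notin D}(i-1)+\sum_{j\in D}\big(n-(k-j)\big)\ge\sum_{i=1}^k(i-1)=\binom k2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:generic}
Let $p\ge2$, $n\ge k\ge2$ and $k\le d\le pn$. If
\begin{equation}\label{eq:count}
pk(k-1)>2(p-1)^2+2k(d-1),
\end{equation}
then a generic $d$-dimensional subspace of $\Hom(\C^p,\C^n)$ does not contain $k$ one-way distinguishable states.
\end{proposition}

\begin{proof}
We describe the subspace as the image of a linear map $K\colon\C^d\to\Hom(\C^p,\C^n)$, which is injective for generic $K$. Suppose that $Ku_1,\dots,Ku_k$ are one-way distinguishable. They are orthogonal, so the $u_i$ are linearly independent. The vectors of the measurement span $\C^p$, so we may select linearly independent vectors $a_1,\dots,a_{p-1}$ among them. We have
\begin{equation}\label{eq:necessary}
\langle(Ku_i)a_s,(Ku_j)a_s\rangle=0\quad\text{and}\quad\langle Ku_i,Ku_j\rangle=0\qquad(i<j,\ s<p).
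\end{equation}

Now fix the $u_i$ and $a_1,\dots,a_{p-1}$, and let $a_p$ be a unit vector orthogonal to $a_1,\dots,a_{p-1}$. The linear map which sends $K$ to the family $b_{is}=(Ku_i)a_s$ is onto $(\C^n)^{kp}$. For each $s<p$, the equations \eqref{eq:necessary} say that $b_{1s},\dots,b_{ks}$ are pairwise orthogonal. The remaining equations prescribe $\langle b_{ip},b_{jp}\rangle$ in terms of the vectors $b_{is}$ and $b_{js}$ with $s<p$. Applying Lemma \ref{lem:gram} $p$ times, we see that \eqref{eq:necessary} defines a set of maps $K$ of real codimension at least $pk(k-1)$.

This set depends only on the lines spanned by the $u_i$ and by $a_1,\dots,a_{p-1}$. Those lines vary in a manifold of real dimension $2k(d-1)+2(p-1)^2$. By \eqref{eq:count}, the union of all these sets has positive codimension.
\end{proof}

\corKappa*

\begin{proof}
The lower bound is Theorem \ref{thm:many} with $\dim B=d$. For the upper bound, let $k=\lceil(16d)^{1/3}\rceil+1\ge4$. We may assume that $k\le d$, as distinguishable states are orthogonal. Put $M=k(k-1)$, $q=\lfloor M/4\rfloor$ and $p=q+1$. Since $M$ is even, $q$ equals $M/4$ or $(M-2)/4$. In both cases
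\[
pM-2q^2=q(M-2q)+M>\frac{M^2}{8}\ge\frac{k(k-1)^3}{8}\ge2kd .
\]
Hence \eqref{eq:count} holds, and Proposition \ref{prop:generic} with $n=d$ gives $\kappa(d)<k$.
\end{proof}

\begin{remark}[Optimality of Theorem \ref{thm:three}]\label{rem:four}
For $k=d=4$, the inequality \eqref{eq:count} reads $36>32$ when $p=3$ and $48>42$ when $p=4$. Thus, for these values of $p$ and for $n\ge4$, a generic four-dimensional subspace of $\C^p\otimes\C^n$ has no one-way distinguishable basis, even if general measurements are allowed.
\end{remark}

\section{Equivariant maps and complex flag manifolds}\label{sec:equivariant}

We now prove the two Borsuk--Ulam-type theorems. In each case the test map is a section of a vector bundle, and the Euler class of that bundle is non-zero by a lemma from Section \ref{sec:euler}.

Let $\Z_2\subseteq\Sym_3$ be generated by the transposition $(12)$, and let $D\subseteq\Sym_4$ be the group of order eight which preserves the partition $\{\{1,2\},\{3,4\}\}$. We write
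\[
Y=X_3=\Fl_3/\Z_2\qquad\text{and}\qquad X_4=\Fl_4/D .
\]

\thmSmall*

\begin{proof}
For $\lambda=(\lambda_1,\dots,\lambda_p)\in\Fl_p$, let $\overline F(\lambda)$ be the average of $F(\lambda_1),\dots,F(\lambda_p)$. For $\mu\in\Fl_3$, let $o_\mu$ be the projection of a Hermitian operator to its off-diagonal part with respect to $\mu$. Consider the test map
\[
(\lambda,\mu)\longmapsto\Big(o_\mu\big(F(\lambda_s)-\overline F(\lambda)\big)\Big)_{s=1}^p\in W_p\otimes\tau_\mu .
\]
It is equivariant under permutations of the lines of $\lambda$ and invariant under permutations of the lines of $\mu$. Hence it defines a section of the bundle $W_p\otimes\tau$ over $X_p\times Y$. By Lemma \ref{lem:small}, the top Stiefel--Whitney class of this bundle is non-zero, so the section has a zero $(\lambda,\mu)$. At this zero, all the operators $F(\lambda_s)-\overline F(\lambda)$ are diagonal with respect to $\mu$, and so are their differences.
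\end{proof}

For the second theorem, keep its notation and let
\[
G=(\Z_\ell^2)^b\times(\Z_\ell)^{m\ell},\qquad L=m(\ell-1).
\]
We divide $\{1,\dots,P\}$ into $b$ blocks of size $\ell^2$, $m\ell$ blocks of size $\ell$, and $L$ singletons. Each factor $\Z_\ell^2$ or $\Z_\ell$ of $G$ acts regularly on its own block and trivially elsewhere. This action has $r$ orbits and embeds $G$ in $U(P)$ as a group of permutation matrices. Let $T^L\subseteq U(P)$ be the diagonal torus on the singleton coordinates, and put
\[
X=U(P)/(G\times T^L).
\]
The permutation representation $\C^P$ of $G$, with $T^L$ acting trivially, defines a complex bundle $\rho$ over $X$. It splits into line bundles associated with characters of $G$. Exactly $r$ of these characters are trivial, one for each orbit. Let $\chi_1,\dots,\chi_{P-r}\in H^2(X;\F_\ell)$ be the first Chern classes of the other line bundles, and let
\[
\varepsilon=\chi_1\cdots\chi_{P-r}.
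\]

\thmLarge*

\begin{proof}
For $g\in U(P)$, let $\lambda_s(g)$ be the line spanned by the $s$-th column of $g$. The test map
\[
S(\C^d)^k\times U(P)\longrightarrow\bigoplus_{i<j}\C^P,\qquad(u,g)\longmapsto\Big(\big(f_{ij}(u,\lambda_s(g))\big)_{s=1}^P\Big)_{i<j}
\]
is equivariant with respect to $(S^1)^k\times G\times T^L$. It therefore gives a section of the complex bundle $\bigoplus_{i<j}\xi_{ij}\otimes\rho$ over $(\CP^{d-1})^k\times X$, where $\xi_{ij}$ is the line bundle of the character $t_i\overline{t_j}$. We need to show that this section has a zero.

Write $H^*((\CP^{d-1})^k;\F_\ell)=\F_\ell[x_1,\dots,x_k]/(x_1^d,\dots,x_k^d)$, with $c_1(\xi_{ij})=x_i-x_j$. The Euler class of our bundle modulo $\ell$ is
\[
\Delta^r\cdot\prod_{i<j}\prod_{\nu=1}^{P-r}(x_i-x_j+\chi_\nu),\qquad\text{where }\Delta=\prod_{i<j}(x_i-x_j).
\]
In the K\"unneth decomposition, its component in $H^{2mr}((\CP^{d-1})^k;\F_\ell)\otimes H^*(X;\F_\ell)$ equals $\Delta^r\otimes\varepsilon^m$.

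The lexicographically largest monomial of $\Delta^r$ is $x_1^{r(k-1)}x_2^{r(k-2)}\cdots x_{k-1}^r$. It has coefficient $1$ and all its exponents are less than $d$, so $\Delta^r\neq0$. By Lemma \ref{lem:large}, we also have $\varepsilon^m\ne0$. Thus the Euler class is non-zero and the section has a zero.
\end{proof}

\section{Lemmas on Euler classes}\label{sec:euler}

It remains to carry out the computations used in Section \ref{sec:equivariant}. In the first two lemmas, cohomology has coefficients in $\F_2$. Let $t\in H^1(Y)$ be the class of the double cover $\Fl_3\to Y$.

\begin{lemma}\label{lem:Y}
The class $t^6$ generates $H^6(Y)$, and $w(\tau)=1+t+t^2+\dots+t^6$.
\end{lemma}

\begin{proof}
Recording the third line of a flag identifies $Y$ with $\PP(E(Q))$, where $Q$ is the orthogonal complement of the tautological bundle over $\CP^2$. Its first Chern class modulo $2$ is the generator $h$ of $H^2(\CP^2)$. By \eqref{eq:cubic}, we have $t^3=ht$ and $t^6=h^2t^2\ne0$.

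The bundle $\tau$ is the tangent bundle of $Y$. It is stably isomorphic to $T\CP^2\oplus(E(Q)\otimes L_t)$, where $L_t$ is the line bundle with class $t$. Hence
\begin{align*}
w(\tau)&=(1+h)^3\big((1+t)^3+h(1+t)\big)=(1+h+h^2)(1+t+t^2+h)\\
&=1+t+t^2+ht+ht^2+h^2t+h^2t^2 .
\end{align*}
The claim follows from $t^3=ht$.
\end{proof}

In particular, if $\lambda$ is a real line bundle over $X_p$ with $w_1(\lambda)=\chi$, then over $X_p\times Y$ we have
\begin{equation}\label{eq:twist}
w_6(\lambda\otimes\tau)=\sum_{j=0}^6\chi^{6-j}t^j .
\end{equation}

\begin{lemma}\label{lem:small}
For $p\in\{3,4\}$, the top Stiefel--Whitney class of the bundle $W_p\otimes\tau$ over $X_p\times Y$ is non-zero.
\end{lemma}

\begin{proof}
Let $p=3$, and denote by $s$ the copy of $t$ on the factor $X_3=Y$. The bundle $W_3$ is the sum of a trivial line bundle and a line bundle with class $s$. By \eqref{eq:twist} and Lemma \ref{lem:Y}, the top class is
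\[
t^6\cdot\sum_{j=0}^6s^{6-j}t^j=s^6t^6\ne0 .
\]

Let $p=4$. Write $w_i=w_i(W_4)$, and let $\chi_1,\chi_2,\chi_3$ be the Stiefel--Whitney roots of $W_4$. The top class is the product of the three corresponding expressions \eqref{eq:twist}. It has degree $18$, while $\dim X_4=12$ and $\dim Y=6$. So it equals $t^6\cdot\Omega$, where
\[
\Omega=\sum_{j_1+j_2+j_3=6}\chi_1^{6-j_1}\chi_2^{6-j_2}\chi_3^{6-j_3}=\sum_{j_1+j_2+j_3=6}(\chi_2\chi_3)^{j_1}(\chi_1\chi_3)^{j_2}(\chi_1\chi_2)^{j_3}.
\]
The elementary symmetric functions of $\chi_2\chi_3,\chi_1\chi_3,\chi_1\chi_2$ are $w_2$, $w_1w_3$ and $w_3^2$. Thus $\Omega$ is the coefficient of $z^6$ in
\begin{equation}\label{eq:series}
(1+w_2z+w_1w_3z^2+w_3^2z^3)^{-1}.
\end{equation}

Consider the double cover $\pi\colon\widetilde X=\Fl_4/\langle(12),(34)\rangle\to X_4$, and now let $s$ be its class. Let $L_1$ be the line bundle over $\widetilde X$ associated with ordering the first two lines, and let $t_1=w_1(L_1)$. The representation $W_4$ of $D$ splits as the span of $(1,1,-1,-1)$ plus the span of $(1,-1,0,0)$ and $(0,0,1,-1)$. Therefore $W_4\cong L_s\oplus\pi_*L_1$. Put $N=\mathcal N(t_1)$. From \eqref{eq:norm} and $s\cdot\pi_!t_1=0$ we get
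\[
w_1=\pi_!t_1,\qquad w_2=N+s^2,\qquad w_3=sN,\qquad w_1w_3=0 .
\]
Substituting in \eqref{eq:series} gives
\begin{equation}\label{eq:omega}
\Omega=w_2^6+w_3^4=(N+s^2)^6+s^4N^4=N^6+N^2s^8+s^{12}.
\end{equation}

To evaluate this class, we send a flag to the plane $V=\lambda_1\oplus\lambda_2$. This exhibits $\widetilde X$ as the fiber product of $\PP(E(V))$ and $\PP(E(V^\perp))$ over $G_2(\C^4)$. It also exhibits $X_4$ as a bundle with fiber $\RP^2\times\RP^2$ over the quotient $M$ of $G_2(\C^4)$ by the involution $V\mapsto V^\perp$. The cover $\pi$ is the pullback of $G_2(\C^4)\to M$.

The conjugate-linear Hodge star is a real structure on $\Lambda^2\C^4$, with fixed space $\R^6$, and it maps $\Lambda^2V$ to $\Lambda^2V^\perp$. The Pl\"ucker embedding identifies $G_2(\C^4)$ with the quadric of null lines in $\R^6\otimes\C$, that is, with the manifold of oriented planes in $\R^6$. Under this identification the involution reverses the orientation, and $\det V$ is isomorphic, as a real bundle, to the tautological plane bundle. Consequently $M=G_2(\R^6)$, and if $\gamma$ is its tautological bundle, then $s=w_1(\gamma)$.

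The cross product of $\R^7\supseteq\R^6$ gives a map from the oriented planes to $S^6$ which changes sign with the orientation. Hence $s^7=0$, and \eqref{eq:omega} reduces to $\Omega=N^6$.

Finally, let $c$ be the first Chern class of $V$ modulo $2$. It is the pullback of $w_2(\gamma)$, so \eqref{eq:norm} gives
\[
\mathcal N(c)=w_4\big(\gamma\oplus(\gamma\otimes L_s)\big)=w_2(\gamma)\big(w_2(\gamma)+s\,w_1(\gamma)+s^2\big)=w_2(\gamma)^2 .
\]
By \eqref{eq:cubic} and the multiplicativity of the norm,
\[
N^6=\mathcal N(t_1^6)=\mathcal N(t_1^2c^2)=N^2\cdot w_2(\gamma)^4 .
\]
The class $w_2(\gamma)^4$ is the top class of $G_2(\R^6)$, since exactly one plane is orthogonal to four generic vectors. On a fiber $\RP^2\times\RP^2$, the class $N$ restricts to the product of the two generators, so $N^2$ restricts to the top class. It follows that $\Omega$ is the top class of $X_4$, and $t^6\cdot\Omega\ne0$.
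\end{proof}

Our last lemma concerns the space $X=U(P)/(G\times T^L)$ and the class $\varepsilon$ introduced before the proof of Theorem \ref{thm:equiv-large}. The two block sizes $\ell^2$ and $\ell$ were chosen because $\ell-1$ divides $\ell^2-1$.

\begin{lemma}\label{lem:large}
We have $\varepsilon^m\ne0$ in $H^*(X;\F_\ell)$.
\end{lemma}

\begin{proof}
We first replace $G$ by a torus. Pass to the Fourier basis in each block. A factor $\Z_\ell^\alpha\subseteq(S^1)^\alpha$ of $G$, where $\alpha\in\{1,2\}$, then acts diagonally on its block through the characters
\[
(\zeta_1,\dots,\zeta_\alpha)\longmapsto\zeta_1^{n_1}\cdots\zeta_\alpha^{n_\alpha},\qquad0\le n_1,\dots,n_\alpha<\ell .
\]
The same formulas define a faithful action of $(S^1)^\alpha$. Let $H\subseteq U(P)$ be the product of these tori and $T^L$. Then $H^*(BH;\F_\ell)$ is a polynomial ring with the following generators of degree two: $y_i$ and $y_i'$ for each block of size $\ell^2$, $y_j''$ for each block of size $\ell$, and $\xi_1,\dots,\xi_L$ for the singletons.

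The map $X\to U(P)/H$ is a principal torus bundle whose Chern classes are $\ell$ times integral classes. Viewing it as a tower of circle bundles, the Gysin sequence shows that it induces an injection in cohomology with coefficients in $\F_\ell$. The class $\varepsilon$ is the image of
\[
\widetilde\varepsilon=\prod_{i=1}^b\ \prod_{(a,a')\in\F_\ell^2\setminus\{0\}}(ay_i+a'y_i')\cdot\prod_{j=1}^{m\ell}\ \prod_{a\in\F_\ell\setminus\{0\}}ay_j''.
\]
The Chern polynomial of the representation $H\subseteq U(P)$ is
\[
c(z)=\prod_{i=1}^b\ \prod_{(a,a')\in\F_\ell^2}\big(1+(ay_i+a'y_i')z\big)\cdot\prod_{j=1}^{m\ell}\ \prod_{a\in\F_\ell}(1+ay_j''z)\cdot\prod_{s=1}^L(1+\xi_sz).
\]
By Theorem \ref{thm:GM}, it suffices to find a ring homomorphism $\varphi$ defined on $H^*(BH;\F_\ell)$ such that $\varphi(c(z))=1$ and $\varphi(\widetilde\varepsilon^{\,m})\ne0$.

We build its target in four steps, starting from the field $K=\F_{\ell^2}$.
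\begin{enumerate}
\item Let $R_1$ be the splitting algebra over $K$ of the constant polynomial $1$, with $b+m$ roots $V_1,\dots,V_{b+m}$. Put $g_1(z)=\prod_{i>b}(1-V_iz^{\ell+1})$.
\item Let $R_2$ be the splitting algebra over $R_1$ of $g_1$, with $m(\ell+1)$ roots $v_1,\dots,v_{m(\ell+1)}$. Put $g_2(z)=\prod_{j>m\ell}(1-v_jz^{\ell-1})$.
\item Let $R_3$ be the splitting algebra over $R_2$ of $g_2$, with $L=m(\ell-1)$ roots $-\eta_1,\dots,-\eta_L$.
\item Let $R_4$ be obtained from $R_3$ by adjoining elements $\alpha_i$ for $i\le b$ and $\beta_j$ for $j\le m\ell$, subject to $\alpha_i^{\ell^2-1}=V_i$ and $\beta_j^{\ell-1}=v_j$.
\end{enumerate}
By \eqref{eq:basis}, the monomial $V_1^m\cdots V_b^m$ belongs to a basis of $R_1$ over $K$, and $v_1^m\cdots v_{m\ell}^m$ belongs to a basis of $R_2$ over $R_1$. Moreover, $R_4$ is free over $R_2$ with a basis containing $1$. Therefore
\begin{equation}\label{eq:nonzero}
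V_1^m\cdots V_b^m\cdot v_1^m\cdots v_{m\ell}^m\ne0\qquad\text{in }R_4 .
\end{equation}

Choose $\omega\in K\setminus\F_\ell$, and define $\varphi$ with values in $R_4$ by
\[
y_i\longmapsto\alpha_i,\qquad y_i'\longmapsto\omega\alpha_i,\qquad y_j''\longmapsto\beta_j,\qquad\xi_s\longmapsto\eta_s .
\]
As $(a,a')$ ranges over $\F_\ell^2$, the element $a+a'\omega$ ranges over $K$. In every finite field $\F_q$ we have $\prod_{a\neq0}(1+aw)=1-w^{q-1}$ and $\prod_{a\ne0}a=-1$. Hence $\varphi(\widetilde\varepsilon^{\,m})$ equals the element \eqref{eq:nonzero} up to sign, and
\begin{align*}
\varphi(c(z))&=\prod_{i\le b}(1-V_iz^{\ell^2-1})\cdot\prod_{j\le m\ell}(1-v_jz^{\ell-1})\cdot g_2(z)\\
&=\prod_{i\le b}(1-V_iz^{\ell^2-1})\cdot g_1(z^{\ell-1})=\prod_{i=1}^{b+m}(1-V_iz^{\ell^2-1})=1 .\qedhere
\end{align*}
\end{proof}

\end{document}
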